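\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\calC{{\mathcal C}}
\def\calU{{\mathcal U}}
\def\X{{\widehat{\mathcal C}}}
\def\Mbar{{\overline{\mathcal M}}}
\def\CT{{\rm CT}}
\def\ve{\varepsilon}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}

\begin{document}

\title{Special Lagrangian conormals to links in the resolved conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every link in the 3-sphere we associate a properly embedded special Lagrangian in the resolved conifold, isotopic to the conifold transition of its shifted conormal bundle. The K\"ahler metric is arbitrarily $C^0$-close to the Ricci-flat one. It is exactly Ricci-flat on a compact set containing all holomorphic curves that end on the Lagrangian, of any class and genus. For torus knots it is Ricci-flat everywhere. We also prove that Koshkin's explicit submanifolds are Lagrangian for complete K\"ahler metrics and have zero Maslov class. In all cases the moduli spaces of holomorphic curves are compact and have virtual dimension zero.
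\end{abstract}

\section*{Introduction}

The Gopakumar--Vafa conjecture \cite{GV}, which grew out of work of E.\,Witten \cite{W}, identifies Chern--Simons theory on $S^3$ with Gromov--Witten theory on the resolved conifold $\X$. H.\,Ooguri and C.\,Vafa \cite{OV} extended it to links. The conormal bundle of a link $K$ should survive the conifold transition from $T^*S^3$ to $\X$ as a brane $L_K$, and holomorphic curves ending on $L_K$ should compute the invariants of $K$. Physicists take this brane to be special Lagrangian. M.\,Aganagic and Vafa \cite{AV2} work with such a brane for every knot. D.-E.\,Diaconescu, V.\,Shende and Vafa \cite[\S2.1]{DSV} motivate the shift of the conormal off the zero section by assuming that it is special Lagrangian for a suitable metric.

The known constructions give less. After those of \cite{LMV,T}, S.\,Koshkin \cite{K} treated all knots by shifting the conormal bundle and carrying it through the transition. His main results state that the submanifold obtained is Lagrangian for a form that tames the complex structure near it, and that its moduli spaces are compact. His bound on the location of a curve grows with its homology class. He left open whether the Maslov class vanishes, and singled out the Ricci-flat metric as the natural one to use. In \cite{DSV,AENV,ES} the shifted conormal is made Lagrangian by symplectic methods. T.\,Ekholm and Shende \cite{ES} proved that, for a generic almost complex structure, its curves in the basic class compute the HOMFLYPT polynomial. To our knowledge, the only knot for which a special Lagrangian $L_K$ was known is the unknot, where a torus symmetry is available \cite{OV,AV1,Gr,IM}.

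Our main result, Theorem~\ref{T:main}, gives the following for \emph{every link type, every K\"ahler class and every size of the shift}.
\begin{itemize}
\item There is a properly embedded special Lagrangian $L\subset\X$, isotopic through Lagrangians to the conifold transition of the shifted conormal.
\item One compact set $D$ contains all nonconstant holomorphic curves ending on $L$, or on any member of the isotopy. The moduli spaces are compact and have virtual dimension zero.
\item The K\"ahler metric is the Ricci-flat metric of P.\,Candelas and X.\,de la Ossa \cite{CdO} on $D$, and is as $C^0$-close to it as we wish elsewhere. For torus knots the two metrics coincide everywhere.
\end{itemize}
For a general link we do not remove the small change of metric outside $D$. We also revisit Koshkin's own submanifolds. Theorem~\ref{T:K} shows that they are always Lagrangian for complete K\"ahler metrics and have zero Maslov class, but are special only for links made of great circles.

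The construction writes the link as a closed braid, and its conormal as a multivalued graph over the brane of the unknot, as in knot contact homology \cite{EENS}. The graph is made special by the deformation theory of R.\,McLean \cite{Mc} and S.\,Marshall \cite{Ma}, applied on a finite cover. (Branched covers of compact special Lagrangians were deformed by S.\,He \cite{He}.) The difficulty is that the Fourier modes of a braid extend to harmonic functions with different growth rates, so the sheets may collide far away. We represent every link by a braid so slow that a small change of metric, out of reach of all holomorphic curves, prevents this. Adapting a K\"ahler potential to a totally real submanifold is an idea familiar from work of J.\,Duval and N.\,Sibony \cite{DS}.

Section~\ref{S:1} sets up the Ricci-flat metric and a conifold transition adapted to it. Section~\ref{S:2} contains two general lemmas, which Section~\ref{S:3} applies to Koshkin's submanifolds. Section~\ref{S:4} treats the unknot and closed braids, Section~\ref{S:5} solves the phase equation, and Section~\ref{S:6} proves the main theorem.

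\section{The conifold transition}\label{S:1}

We begin with notation, mostly that of \cite{K}, and with Darboux coordinates for the Ricci-flat metric. The conifold $\calC=\{z\in\C^4\mid\sum z_j^2=0\}$ has the equation $w_1w_4=w_2w_3$ in the coordinates
\[
w_1=z_1+iz_2,\quad w_2=-z_3+iz_4,\quad w_3=z_3+iz_4,\quad w_4=z_1-iz_2 .
\]
Its resolution $\X\subset\mathbb{CP}^1\times\C^4$ consists of pairs $(l,w)$ such that the line $l$ contains $(w_1,w_2)$ and $(w_3,w_4)$. We identify $\X\setminus\{w=0\}$ with $\calC\setminus\{0\}$. The form
\[
\Omega=d\log w_1\wedge dw_2\wedge dw_3
\]
extends to a holomorphic volume form on $\X$. Off the zero section it is $SO(4)$-invariant and is a real constant times $dz_2\wedge dz_3\wedge dz_4/z_1$.

\begin{definition}
A threefold $L\subset\X$ is {\bf special Lagrangian} for a K\"ahler form $\omega$ if $\omega|_L=0$ and $\im\Omega|_L=0$.
\end{definition}

As in \cite{J}, the definition does not require $\omega$ to be Ricci-flat. Write $d^cu=-\frac12du\circ J$, so that $dd^c=i\partial\bar\partial$. Put $\tau=|w|^2$ and $\zeta_j=w_j/w_1$. Let $\omega_{FS}=dd^c\log(1+|\zeta_2|^2)$ be the pullback of the Fubini--Study form. For $t\ge0$ define $m\geq0$ by $m^2(2m+3t)=2\tau^2$, and set
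\[
r=\sqrt{3m},\qquad \Pi_0=\tfrac32m-\tfrac34t\log(2m+3t),\qquad \omega_t=dd^c\Pi_0+t\,\omega_{FS}.
\]
Then $\tau\,d\Pi_0/d\tau=m$. With $m'=\tau\,dm/d\tau=\frac{m(2m+3t)}{3(m+t)}$, the metric of $\omega_t$ is
\begin{equation}\label{e:metric}
\frac{2(m+t)|d\zeta_2|^2}{(1+|\zeta_2|^2)^2}+\frac{2m|d\zeta_3|^2}{(1+|\zeta_3|^2)^2}
+2m'\Big(\tfrac14(d\log\tau)^2+(d^c\log\tau)^2\Big).
\end{equation}
The identity $m(m+t)m'=\frac23\tau^2$ says that $|\Omega|$ is constant. For $t>0$ this is the complete Ricci-flat metric of \cite{CdO}, and $[\omega_t]$ runs over all K\"ahler classes. For $t=0$ it is a cone with radius $r$.

For a tensor $T$ we put $\|T\|_{j,\lambda}=\sum_{i\le j}\sup r^{i-\lambda}|\nabla^iT|$. The notation $T=O(r^\lambda)$ always includes the bounds $|\nabla^iT|\le C_ir^{\lambda-i}$ on derivatives.

On $\{w_1\ne0\}$ the form $\omega_t$ has the potential $\Pi=\Pi_0+t\log(1+|\zeta_2|^2)$. There we define
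\begin{gather*}
\mu_2=\frac{(m+t)|\zeta_2|^2}{1+|\zeta_2|^2},\quad \mu_3=\frac{m|\zeta_3|^2}{1+|\zeta_3|^2},\quad I=m-\mu_2-\mu_3,\quad \phi=\arg w_1,\\
\xi_j=\sqrt{\mu_j}\,\frac{w_j}{|w_j|},\qquad x=\xi_3-\bar\xi_2,\qquad iy=\xi_3+\bar\xi_2 .
\end{gather*}
We regard $x,y$ as vectors in $\R^2=\C$.

\begin{lemma}\label{L:chart}
The functions $(I,\phi,x,y)$ map $\{w_1\neq0\}$ diffeomorphically onto $\calU_t=\{I+\mu_2>0,\ I+\mu_3+t>0\}$, where $\mu_2=\frac14|x-iy|^2$ and $\mu_3=\frac14|x+iy|^2$. Moreover
\begin{equation}\label{e:prim}
d^c\Pi=I\,d\phi+\tfrac12(x\cdot dy-y\cdot dx).
\end{equation}
\end{lemma}

\begin{proof}
From $\tau=|w_1|^2(1+|\zeta_2|^2)(1+|\zeta_3|^2)$ we get $d^c\Pi=I\,d\phi+\im(\bar\xi_2d\xi_2+\bar\xi_3d\xi_3)$, which is \eqref{e:prim}. The inverse map is determined by $m=I+\mu_2+\mu_3$, $\zeta_2=\xi_2e^{-i\phi}(I+\mu_3+t)^{-1/2}$ and $\zeta_3=\xi_3e^{-i\phi}(I+\mu_2)^{-1/2}$.
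\end{proof}

Realize $T^*S^3$ as $\{(q,P)\in\R^4\times\R^4\mid |q|=1,\ q\cdot P=0\}$, with symplectic form $-d(P\cdot dq)$. Off the zero section, Koshkin's transition is the map
\[
\CT(q,P)=|P|q+iP\in\calC\setminus\{0\}.
\]
Under $\CT$, or under its product with any positive function, the form $d^c\log\tau=\im(\bar z\cdot dz)/|z|^2$ pulls back to $-P\cdot dq/|P|$. Since $|w|=2|P|$ for $\CT$,
\begin{equation}\label{e:liou}
\CT^*d^c|w|=-P\cdot dq .
\end{equation}
The radial rescaling $\CT_0=\frac12|P|^{-1/4}\CT$ has $m=|P|$ when $t=0$. So it pulls $d^c\Pi$ back to $-P\cdot dq$ and is symplectic for $\omega_0$.

\begin{definition}
For $t>0$ the {\bf conifold transition} $\CT_t$ is $\CT_0$ followed by the inclusion $\calU_0\subset\calU_t$ in the coordinates of Lemma~\ref{L:chart}.
\end{definition}

Thus $\CT_t$ is a symplectic embedding of a dense open subset of $T^*S^3$ into $(\X,\omega_t)$.

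\section{Barriers for holomorphic curves}\label{S:2}

This section supplies two tools. The first prescribes $d^cu$ along a totally real submanifold. The second uses such functions to confine holomorphic curves.

\begin{definition}
Let $L$ be a properly embedded totally real threefold in a K\"ahler threefold with metric $g$. Let $\ell:L\to(0,\infty)$ be $\frac1{10}$-Lipschitz for the ambient distance. We call $\ell$ a {\bf scale} with constant $\Lambda$ if every $p\in L$ is the center of a chart $(x,v):O_p\to B^3\times B^3$, with $O_p\subset B(p,\ell(p))$, such that:
\begin{itemize}
\item $L\cap O_p=\{v=0\}$;
\item $\ell(p)^{-2}g$, its inverse and $J$ have $C^2$ norms at most $\Lambda$;
\item along $L$ the inverse of the matrix $dv^i(J\partial_{x^j})$ has norm at most $\Lambda$.
\end{itemize}
\end{definition}

\begin{lemma}[Extension]\label{L:ext}
Let $\ell$ be a scale for $L$ and $\beta$ a $1$-form on $L$. There is a smooth function $u$ with $d^cu|_L=\beta$, supported in the union of the charts that meet the support of $\beta$, such that on each $O_p$
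\[
\ell(p)^{-2}|u|+|dd^cu|\le C(\Lambda)\sup_{L\cap B(p,4\ell(p))}\ \sum_{j\le2}\ell^{j-1}|\nabla^j\beta| .
\]
\end{lemma}

\begin{proof}
In $O_p$ put $u_p=\sum b_i(x)v^i$. The condition $d^cu_p|_L=\beta$ is the linear system $-\frac12\sum_i b_i\,dv^i(J\partial_{x^j})=\beta(\partial_{x^j})$. It determines the $b_i$, and $u_p$ obeys the estimate. Since $u_p$ vanishes on $L$, we have $d^c(\chi u_p)|_L=\chi\beta$ for any function $\chi$. Vitali's lemma gives a family of charts with overlap bounded in terms of $\Lambda$, and cutoffs $\chi_p$ supported in them with $\sum\chi_p=1$ on $L$ and $|\nabla^j\chi_p|\le C(\Lambda)\ell(p)^{-j}$ for $j\le2$. Take $u=\sum\chi_pu_p$.
\end{proof}

A \emph{curve ending on $L$} is a stable map $(\Sigma,\partial\Sigma)\to(\X,L)$ with connected domain, holomorphic for the standard complex structure. The boundary may be empty. Let $\Mbar_{g,h}(\X,L\mid A)$ be the moduli space of curves of genus $g$ with $h$ boundary components in the class $A\in H_2(\X,L)$, with the Gromov topology. In complex dimension three its virtual dimension is the Maslov index of $A$ \cite[Theorem 1.2]{L}.

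We use Gromov compactness in the following form \cite{S,Ye,L}. A sequence of curves of fixed topological type and bounded area, which end on an embedded Lagrangian and lie in a fixed compact set, has a convergent subsequence.

\begin{definition}
A {\bf barrier} for $L$ outside a compact set $D_0\neq\emptyset$ is a continuous proper function $\Phi$ on $\X$, bounded below, which outside $D_0$ is smooth, is strictly plurisubharmonic and satisfies $d^c\Phi|_L=0$.
\end{definition}

\begin{lemma}[Confinement]\label{L:conf}
If $\Phi$ is a barrier, every nonconstant curve ending on $L$ lies in $\{\Phi\le\max_{D_0}\Phi\}$. If $L$ is also Lagrangian for a K\"ahler form, then $\Mbar_{g,h}(\X,L\mid A)$ is compact for all $g,h$ and $A\ne0$.
\end{lemma}

\begin{proof}
This is the standard maximum principle argument. For a nonconstant curve $f$, the maximum of $\Phi\circ f$ is attained on a nonconstant component, which we normalize. Suppose the maximum exceeds $\max_{D_0}\Phi$. Near a maximum point $\Phi\circ f$ is subharmonic and not constant. So the point lies on the boundary, and by Hopf's lemma the normal derivative there is nonzero. But that derivative is $2d^c\Phi(df(\partial))=0$, where $\partial$ is the unit tangent to the boundary. This proves the first claim. For a K\"ahler form vanishing on $L$ the area of a curve depends only on $A$, and Gromov compactness gives the second.
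\end{proof}

\section{Perturbed conormal bundles}\label{S:3}

We first apply these tools to the submanifolds of \cite{K}. Let $k(s)$ be a unit speed parametrization of a link, and for $\ve>0$ put
\[
N^*_{k,\ve}=\{(k(s),\ve\dot k(s)+v)\mid v\perp k(s),\dot k(s)\}.
\]

\begin{theorem}\label{T:K}
For every link and every $\ve>0$, the submanifold $L=\CT(N^*_{k,\ve})$ has the following properties.
\begin{enumerate}
\item[\rm(i)] Every K\"ahler class on $\X$ contains a complete K\"ahler form vanishing on $L$.
\item[\rm(ii)] $\re\Omega$ vanishes nowhere on $L$, so the Maslov class is zero. The phase of $\Omega|_L$ is locally constant only if all components of the link are great circles.
\item[\rm(iii)] One compact set contains all nonconstant curves ending on $L$. All the spaces $\Mbar_{g,h}(\X,L\mid A)$ with $A\neq0$ are compact of virtual dimension zero.
\end{enumerate}
\end{theorem}

\begin{proof}
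In this proof we use the K\"ahler cone form $dd^c|w|$ on $\calC\setminus\{0\}$ and its radius $r_1=|w|^{1/2}$. By \eqref{e:liou}, $d^c|w|$ restricts on $L$ to the closed form $-\ve\,ds$. So $L$ is Lagrangian for $dd^c|w|$. It lies in $\{|w|\ge2\ve\}$. Its rescalings $\lambda^{-1}L=\CT(N^*_{k,\ve/\lambda})$ converge smoothly on $\{1\le|w|\le2\}$ to the embedded conormal cone. Hence a small multiple of $r_1$ is a scale for $L$, and its charts lie in $\{|w|>\ve\}$.

(i) The map $(q,P)\mapsto(q,P/|P|)$ identifies $L$ with a bundle of open hemispheres over the link. The closure $\overline L$ of this bundle is a union of solid tori, with boundary defining function $\dot k\cdot P/|P|=2\ve r_1^{-2}$. Therefore smooth $1$-forms on $\overline L$ are $O(r_1^{-1})$ on $L$. The projection to $\mathbb{CP}^1$ depends only on $q+iP/|P|$, so it extends smoothly to $\overline L$. As $H^2(\overline L)=0$, we get $\omega_{FS}|_L=d\beta$ with $\beta=O(r_1^{-1})$. Lemma~\ref{L:ext} gives $u$, supported in $\{|w|>\ve\}$, with $d^cu|_L=\beta$ and $|dd^cu|\le Cr_1^{-2}$.

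Choose $\widetilde m(\tau)$ with positive derivative, linear near $0$ with $\widetilde m(0)=0$, and equal to $\frac12\sqrt\tau$ for $|w|\ge\ve$. Let $\tau\,d\widetilde\Pi/d\tau=\widetilde m$. The form $dd^c\widetilde\Pi$ is positive off the zero section and equals $dd^c|w|$ for $|w|\ge\ve$. Near the zero section it is a positive multiple of $dd^c|w|^2$. So for small $t>0$
\[
dd^c\widetilde\Pi+t(\omega_{FS}-dd^cu)
\]
is a complete K\"ahler form on $\X$ that vanishes on $L$. Its positive multiples represent all K\"ahler classes.

(ii) Locally extend $e_0=k$, $e_1=\dot k$ to a positive orthonormal frame with $\dot e_j=-\kappa_je_1$ for $j=2,3$. Here $\kappa=\kappa_2e_2+\kappa_3e_3$ is the geodesic curvature. With $\varrho=(\ve^2+|v|^2)^{1/2}$, the points of $L$ are $z=\varrho e_0+i(\ve e_1+v)$, and
\[
\partial_sz=(\varrho-i\kappa\cdot v)e_1+i\ve(\kappa-e_0),\qquad \partial_{v_j}z=(v_j/\varrho)e_0+ie_j .
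\]
In the coordinates $z^j=z\cdot e_j$ of the frame at a given point, $\Omega$ is a real constant times $dz^1\wedge dz^2\wedge dz^3/z^0$. Thus, up to a nonzero real constant,
\begin{equation}\label{e:phase}
\Omega|_L=\big(1-i\,\kappa\cdot v/\varrho\big)\,ds\wedge dv_2\wedge dv_3 .
\end{equation}
The phase has a lift with values in $(-\frac\pi2,\frac\pi2)$, and it is locally constant only if $\kappa=0$.

(iii) Lemma~\ref{L:ext} gives a bounded $u'$ with $d^cu'|_L=-\ve\,ds$ and $|dd^cu'|\le Cr_1^{-2}$. Then $|w|-u'$ is a barrier, and Lemma~\ref{L:conf} applies.
\end{proof}

\begin{remark}\rm
We have not used the tameness argument of \cite[\S3]{K}, which appears to have a gap. It needs a vector field $\xi$ with $\ve\|D\xi\|<1$. The commutative diagram there also requires $\xi(\ve k)=\dot k$, and this forces $\ve\|D\xi\|\ge|\ddot k|\ge1$.
\end{remark}

\begin{remark}\label{R:cone}\rm
Formula \eqref{e:phase} holds also for $\ve=0$. So, whatever the K\"ahler form, a special Lagrangian can be $C^1$-asymptotic to the conormal cone of a link only if the link consists of great circles. Compare \cite{KM} for $T^*S^3$. Our special Lagrangians will instead be asymptotic to a multiple of the cone of one great circle.
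\end{remark}

\section{The unknot and closed braids}\label{S:4}

From now on $t>0$ and $c>0$ are fixed, constants may depend on them, and lengths are measured with $\omega_t$. We describe the brane of the unknot, which is the toric brane of \cite{AV1,Gr}, and then write other conormals as graphs over it. Put
\[
L_0=\{I=c,\ x=0\},
\]
with coordinates $\phi$ and $y=\rho e^{i\psi}$. On $L_0$ we have $m=c+\rho^2/2$.

\begin{lemma}\label{L:unknot}
$L_0$ is special Lagrangian for $\omega_t$. Its metric is analytic and invariant under translations in $\phi$ and $\psi$, and $\partial_\rho$ is orthogonal to $\partial_\phi,\partial_\psi$. In the coordinates $(m,\phi,\psi)$ the coefficients are rational in $m$, and at infinity the metric is
\[
dr^2+\tfrac13r^2(d\phi^2+d\psi^2)+O(r^{-2}).
\]
For some $\epsilon_0>0$, on the neighborhood $\{|I-c|/r+|x|\le\epsilon_0r\}$ the ambient metric is uniformly equivalent to $r^{-2}dI^2+r^2d\phi^2+|dx|^2+|dy|^2$. With respect to this model, the ambient metric, $J$ and $\Omega$ are $O(1)$.
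\end{lemma}

\begin{proof}
$L_0$ is Lagrangian by \eqref{e:prim}. On it the $|w_j|$ depend only on $\rho$, and $\arg w_3=-\arg w_2=\psi+\pi/2$. Hence $w_2w_3$ is a real function of $\rho$, and
\[
\Omega=d\log w_1\wedge d(w_2w_3)\wedge d\log w_3=-d\phi\wedge d(w_2w_3)\wedge d\psi
\]
is real. Put $p_j=|\zeta_j|^2/(1+|\zeta_j|^2)$. On $L_0$,
\[
p_2=\frac{m-c}{2(m+t)},\quad p_3=\frac{m-c}{2m},\quad d^c\log\tau=(1-p_2-p_3)d\phi+(p_3-p_2)d\psi .
\]
Also $d\arg\zeta_2=-d\psi-d\phi$ and $d\arg\zeta_3=d\psi-d\phi$. Substitution in \eqref{e:metric} gives the claims about the induced metric.

The scaling $(I,x,y,c,t)\mapsto(\lambda^2I,\lambda x,\lambda y,\lambda^2c,\lambda^2t)$ preserves $J$, multiplies the metric by $\lambda^2$ and multiplies $\Omega$ by $\lambda^3$. On the compact set where $1\le\rho\le2$ and $|I|,|x|$ are small, these tensors depend smoothly on $t$ down to $t=0$. The last claims follow.
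\end{proof}

\begin{definition}
A {\bf profile} of order $\alpha\in(1,2]$ is a function $H(\rho)$ such that $H/\rho$ is a smooth positive function of $\rho^2$, $H'>0$, and $H=b\rho^\alpha(1+O(\rho^{-2}))$ at infinity for some $b>0$.
\end{definition}

Let $\alpha_\nu$ be the positive root of $\alpha(\alpha+1)=3(1+\nu^2)$. For $|\nu|<1$ it lies in $(1,2)$.

\begin{lemma}\label{L:modes}
For $|\nu|<1$ there is a profile $H_\nu$ of order $\alpha_\nu$ such that $H_\nu(\rho)e^{i(\nu\phi-\psi)}$ is harmonic on the universal cover of $L_0$. For $\nu$ near $0$, in the region $\nu^2\log(2+r)\le1$,
\begin{equation}\label{e:modes}
H_\nu/H_0=1+\nu E+O\big(\nu^2\log(2+r)\big).
\end{equation}
Here $E=O(r^{-2})$ is a smooth function of $\rho^2$, and neither $E$ nor the constants depend on $\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:unknot} the equation is $(\mathsf pH')'=\mathsf q_\nu H$, where $\mathsf p,\mathsf q_\nu>0$ for $\rho>0$ and $\mathsf q_\nu$ is quadratic in $\nu$. The point $\rho=0$ is regular singular with exponents $\pm1$. The solution of exponent $1$ is $\rho$ times an analytic function of $\rho^2$ and $\nu$. The equation shows that it is positive and has positive derivative.

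In the variable $r^{-2}$, infinity is also regular singular, with solutions asymptotic to $r^{\alpha_\nu}$ and $r^{-1-\alpha_\nu}$. An increasing solution involves the first of these. So we can normalize $H_\nu=r^{\alpha_\nu}(1+O(r^{-2}))$.

At $\nu=0$ the two powers differ by $\sqrt{13}\notin\Z$. Hence the Frobenius solutions and the connection coefficients are holomorphic in $\nu$ near $0$. So $r^{\alpha_0-\alpha_\nu}H_\nu/H_0$ is holomorphic in $\nu$, is $1+O(r^{-2})$ uniformly, and equals $1$ at $\nu=0$. Cauchy's estimates and $\alpha_\nu-\alpha_0=O(\nu^2)$ give \eqref{e:modes}.
\end{proof}

A {\bf braid} is a finite covering $\phi:S\to\R/2\pi\Z$ together with a smooth map $\gamma:S\to\C$ that is injective on each fiber. The space $S$ may be disconnected. A dot now denotes $d/d\phi$. The {\bf separation} $\varsigma$ is the minimum of $|\gamma(s)-\gamma(s')|$ over distinct $s,s'$ in a common fiber, or $1$ if there is only one strand. The closure of the braid is
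\[
K_\eta=\big\{(e^{i\phi},\eta\gamma)/\sqrt{1+\eta^2|\gamma|^2}\big\}\subset S^3\subset\C^2 .
\]
Its type does not depend on $\eta>0$. We orient it by $-d\vartheta$, where $\vartheta=\arg(q_1+iq_2)$. By Alexander's theorem every oriented link type arises this way. The shifted conormal of such a link $K$ is the Lagrangian
\[
N^*_{K,c}=\{(q,P)\mid q\in K,\ P|_{TK}=-c\,d\vartheta\}.
\]

The braid determines the cover $N=S\times\R^2$ of $L_0$. The {\bf graph} of a $1$-form $\sigma=\sigma_\phi d\phi+\sigma_y\cdot dy$ on $N$ is the immersion $\iota_\sigma:N\to\X$ given by $I=c+\sigma_\phi$, $x=\sigma_y$. By \eqref{e:prim},
\begin{equation}\label{e:graph}
\iota_\sigma^*d^c\big(\Pi-c\log|w_1|^2\big)=\sigma-\tfrac12d(y\cdot\sigma_y),\qquad \iota_\sigma^*\omega_t=d\sigma .
\end{equation}
For a profile $H$ define a smooth function on $N$ by
\[
h_H=H(\rho)\re(\gamma e^{-i\psi}).
\]

\begin{lemma}\label{L:conormal}
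Let $H_*=\rho\sqrt{c+\rho^2/4}$. For small $\eta$, the submanifold $\CT_t(N^*_{K_\eta,c})$ is defined and is the graph of an exact form $\eta(dh_{H_*}+e_*)$ with $\|e_*\|_{3,1}\le C_\gamma\eta$.
\end{lemma}

\begin{proof}
By the definition of $\CT_t$ we may compute with $t=0$. For $\eta=0$ the points of the shifted conormal are $q=(e^{i\vartheta},0)$, $P=(-ice^{i\vartheta},P_\perp)$. There $m^2=c^2+|P_\perp|^2$, and $(w_1,w_2,w_3)$ is a positive multiple of $((m+c)e^{i\vartheta},-i\bar P_\perp,iP_\perp)$. It follows that
\[
\phi=\vartheta,\qquad \mu_2=\mu_3=\tfrac12(m-c),\qquad I=c,\qquad x=0,\qquad P_\perp=H_*(\rho)e^{i\psi}.
\]
So for $\eta=0$ we obtain the covering $N\to L_0$.

The shifted conormal depends smoothly on $\eta$ and $c$, including $c=0$ away from the zero section. It is homogeneous under simultaneous scaling of $P$ and $c$. Hence for small $\eta$ it is the graph of a form $\sigma=\eta\sigma_1+O(\eta^2r)$.

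Locally each strand is moved by an isotopy of $S^3$ that preserves $\vartheta$ and has initial velocity $(0,\gamma)$ along the strand. The cotangent lift of this isotopy carries shifted conormals to shifted conormals. Its Hamiltonian on $L_0$ is $P_\perp\cdot\gamma=h_{H_*}$, so $\sigma_1=dh_{H_*}$. Finally, the left side of the first identity in \eqref{e:graph} equals $c\,d(\vartheta-\phi)$. This is exact, hence so is $\sigma$.
\end{proof}

The next lemma provides braids that move slowly compared with the distances between their strands.

\begin{lemma}[Slow braids]\label{L:slow}
Every oriented link type is the closure of braids $\gamma=\gamma_a$, indexed by large odd integers $a$, with the following properties. The constant $C$ is independent of $a$.
\begin{enumerate}
\item[\rm(i)] On each component of $S$, $\gamma$ is a finite sum $\sum c_\nu e^{i\nu\phi}$ with $|\nu|\le C/a$ and $\sum|c_\nu|\le C$.
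\item[\rm(ii)] $\varsigma\ge1/(Ca)$.
\item[\rm(iii)] For $s,s'$ in a common fiber, $|\dot\gamma(s)-\dot\gamma(s')|\le\delta_a|\gamma(s)-\gamma(s')|$, where $\delta_a\to0$ as $a\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a braid $\gamma_0$ for the link and call its covering map $\theta:S\to\R/2\pi\Z$. After approximation, $\gamma_0$ is a trigonometric polynomial on each component. For a small $b>0$, independent of $a$, set
\[
\phi=a\theta,\qquad \gamma=\Gamma(\theta)+\frac ba\gamma_0,\qquad \Gamma(\theta)=\sin^3\theta+i\sin2\theta .
\]
Property (i) is clear.

The curve $\Gamma$ is immersed. Its only double point is $\Gamma(0)=\Gamma(\pi)$, and $\Gamma'(0)=\Gamma'(\pi)$. We claim that
\begin{equation}\label{e:sep}
|\Gamma(\theta)-\Gamma(\theta')|\ge c_0/a\qquad\text{if }\ 0\neq\theta-\theta'\in\tfrac{2\pi}a\Z/2\pi\Z ,
\end{equation}
with $c_0>0$ independent of $a$. Near the diagonal this holds because $\Gamma$ is immersed. Near $(\theta,\theta')=(0,\pi)$ the imaginary parts differ by at least $|\theta-\theta'+\pi|$, which is at least $\pi/a$ because $a$ is odd. The case $(\pi,0)$ is the same. Elsewhere \eqref{e:sep} follows from compactness.

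Choose $b$ with $4b\max|\gamma_0|\le c_0$, and let $s\ne s'$ lie in one fiber of $\phi$. If $\theta(s)=\theta(s')$, then $|\gamma(s)-\gamma(s')|\geq1/(Ca)$ and $|\dot\gamma(s)-\dot\gamma(s')|\le Ca^{-2}$. Otherwise $|\gamma(s)-\gamma(s')|\ge\frac12|\Gamma(\theta)-\Gamma(\theta')|$. This proves (ii). Since equal values of $\Gamma$ have equal derivatives, compactness gives for each $\epsilon>0$ a constant $C_\epsilon$ with
\[
|\Gamma'(\theta)-\Gamma'(\theta')|\le\epsilon+C_\epsilon|\Gamma(\theta)-\Gamma(\theta')| .
\]
So the ratio in (iii) is at most $C\epsilon+(2C_\epsilon+C)/a$, and (iii) follows.

By \eqref{e:sep}, the closure of $\gamma$ is a satellite with pattern $\gamma_0$. The companion is $\theta\mapsto(e^{ia\theta},\Gamma(\theta))$, framed by constant vectors in the second factor. Place $S^1\times\C$ in $\R^3$ as a standard solid torus on which the height increases with the real part of the second coordinate. The height of the companion is strictly monotone on two arcs, so the companion is unknotted. The map $(e^{i\phi},\zeta)\mapsto(-e^{i\phi},-\bar\zeta)$ reverses the orientation of $S^3$. It preserves both the companion and its push-off $\Gamma+i\epsilon$, acting on each by $\theta\mapsto\theta+\pi$. Their linking number is therefore zero. A satellite of the zero-framed unknot has the type of its pattern.
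\end{proof}

\section{Special graphs}\label{S:5}

We now solve the equation $\im\Omega=0$ for graphs. Its linearization asks for a divergence-free $1$-form. We allow this form not to be closed, and restore the Lagrangian condition in the next section.

We use the following result \cite[Theorem 6.10]{Ma}, restated in \cite[\S2.2]{CH}. On a connected asymptotically conical threefold, the Laplacian $\Delta:C^{j+2,1/2}_\mu\to C^{j,1/2}_{\mu-2}$ between weighted H\"older spaces is Fredholm and surjective for all $\mu>-1$ outside a discrete set. The subscript is the growth rate.

\begin{lemma}\label{L:ift}
Let $1<\alpha<2$, and let $V=O(r^{\alpha-1})$ be a divergence-free $1$-form on $N$. For small $\eta$ there is a smooth function $f_\eta$ with $\|df_\eta\|_{3,\alpha-1}\le C_V\eta^2$ such that $\im\Omega$ vanishes on the graph of $\eta V+df_\eta$.
\end{lemma}

\begin{proof}
Write $\iota_\sigma^*\im\Omega=G(\sigma)\,\iota_0^*\re\Omega$. Then $G(0)=0$. Since $|\Omega|$ is constant, McLean's formula \cite{Mc} gives $G(\sigma)=\pm\dv\sigma+Q(\sigma)$, with $Q$ vanishing to second order. (Tangential variations do not contribute, because $\im\Omega|_{L_0}=0$.) By Lemma~\ref{L:unknot}, $Q$ is a smooth function of the base point, $\sigma/r$ and $\nabla\sigma$, with uniform bounds at scale $r$. Hence, for $\sigma,\sigma'$ small in the norm $\|\cdot\|$ of $C^{3,1/2}_{\alpha-1}$,
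\[
\|Q(\sigma)-Q(\sigma')\|_{C^{2,1/2}_{2\alpha-4}}\le C(\|\sigma\|+\|\sigma'\|)\,\|\sigma-\sigma'\| .
\]
As $\alpha<2$, we can choose $\mu\in(2\alpha-2,\alpha)$ so that $\Delta:C^{4,1/2}_\mu\to C^{2,1/2}_{\mu-2}$ has a bounded right inverse $\mathcal G$ on every component of $N$. For small $\eta$ the map $f\mapsto\mp\mathcal G\,Q(\eta V+df)$ is a contraction of a ball of radius $C_V\eta^2$. Its fixed point solves $G(\eta V+df)=0$. This equation for $f$ is elliptic, so $f$ is smooth.
\end{proof}

The forms we need are close to $dh_H$ in the following sense.

\begin{definition}\label{D:small}
Fix a braid $\gamma$ and an order $\alpha$. A $1$-form $e$ on $N$ with $\|e\|_{3,\alpha-1}<\infty$ is {\bf $(\delta,R)$-small} if:
\begin{enumerate}
\item[\rm(a)] $|e_y(s,y)-e_y(s',y)|\le\delta r^{\alpha-1}|\gamma(s)-\gamma(s')|$ whenever $\phi(s)=\phi(s')$;
\item[\rm(b)] $|\nabla^je|\le\delta\varsigma r^{\alpha-1-j}$ for $r\ge R$ and $j\le3$;
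\item[\rm(c)] $e$ is the sum of an exact form and a form $W$ that vanishes for $r\le8R$ and obeys the bounds in {\rm(b)}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:div}
Let $\gamma_a$ be as in Lemma~\ref{L:slow} and let $\delta>0$. For all large odd $a$ there is a $(\delta,a)$-small form $e=O(r^{\alpha_0-1})$ such that $dh_{H_0}+e$ is divergence-free.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $a$. Let $\chi=O(1)$ be a function of $r$, equal to $1$ for $r\le a^2$ and to $0$ for $r\ge2a^2$. On each component put
\[
h=\re\sum c_\nu\big(H_0+\chi(H_\nu-H_0)\big)e^{i(\nu\phi-\psi)} .
\]
Let $\epsilon_a=a^{-2}\log a$, so that $\epsilon_a/\varsigma\to0$. By \eqref{e:modes},
\begin{equation}\label{e:h}
h-h_{H_0}=\chi EH_0\re(-i\dot\gamma e^{-i\psi})+O(\epsilon_ar^{\alpha_0}).
\end{equation}
The first term on the right is $O(a^{-1}r^{\alpha_0-2})$. For $r\ge a$ it is absorbed by the second.

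The function $h$ is harmonic for $r\le a^2$. For $r\ge a^2$ we have
\[
\Delta h_{H_0}=\re\sum c_\nu\big(2\nu\langle d\phi,d\psi\rangle-\nu^2|d\phi|^2\big)H_0e^{i(\nu\phi-\psi)}=O(a^{-2}r^{\alpha_0-2}),
\]
because $\langle d\phi,d\psi\rangle=O(r^{-4})$ and $|d\phi|^2=O(r^{-2})$. Thus $\Delta h=O(\epsilon_ar^{\alpha_0-2})$.

Let $W$ be the $1$-form dual to the vector field $(\partial_\psi\Delta h)\,\partial_\psi$. It vanishes for $r\le a^2$ and is $O(\epsilon_ar^{\alpha_0-1})$. Since $\partial_\psi$ is a Killing field, $\dv W=\partial_\psi^2\Delta h=-\Delta h$. So $e=d(h-h_{H_0})+W$ makes $dh_{H_0}+e$ divergence-free, and it satisfies (b) and (c) for large $a$. By \eqref{e:h}, the left side of (a) is at most
\[
Cr^{\alpha_0-1}\big(|\dot\gamma(s)-\dot\gamma(s')|+\epsilon_a\big).
\]
Parts (ii) and (iii) of Lemma~\ref{L:slow} now give (a).
\end{proof}

\section{Compactness of the moduli}\label{S:6}

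It remains to show that our graphs are embedded, Lagrangian and equipped with barriers. It is essential that the constants below do not depend on the braid.

\begin{proposition}\label{P:main}
Let $H$ be a profile of order $\alpha$. There are constants $\delta_0,R_0,C$, depending only on $t$, $c$ and $H$, with the following property. Let $\delta\le\delta_0$ and $R\ge R_0$. Let $\gamma$ be a braid with $\|\gamma\|_{C^3}\le\delta\varsigma R^2$, and let $e$ be $(\delta,R)$-small. If $\eta>0$ is small enough in terms of $\gamma$, $\delta$ and a bound for $\|e\|_{3,\alpha-1}$, then the graph $L$ of $\sigma=\eta(dh_H+e)$ satisfies:
\begin{enumerate}
\item[\rm(i)] $L$ is properly embedded.
\item[\rm(ii)] $L$ is Lagrangian for a K\"ahler form $\omega_t-dd^cu$ with $|dd^cu|\le C\delta$ and $u=0$ on $\{r\le7R\}$. If $e$ is exact we can take $u=0$.
\item[\rm(iii)] Every nonconstant curve ending on $L$ lies in $\{r\le6R\}$.
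\end{enumerate}
All constants can be chosen uniformly over a family of profiles $H_1^{1-s}H_2^s$, $0\le s\le1$.
\end{proposition}

\begin{proof}
There are four steps. The constants $C,c_1,c_2$ do not depend on $\gamma,e,\delta,R,\eta$. They involve $H$ only through the bounds in the definition of a profile, which gives the last assertion.

\medskip\noindent{\sc Step 1: the sheets are separated.}
The $y$-gradient of $h_H$ has radial component $H'\re(\gamma e^{-i\psi})$ and angular component $(H/\rho)\im(\gamma e^{-i\psi})$. Both $H'$ and $H/\rho$ are comparable to $r^{\alpha-1}$. By (a), if $\delta_0$ is small, the values of $\sigma_y$ on two sheets over the same point of $L_0$ differ by at least $c_1\eta\varsigma r^{\alpha-1}$. So $L$ is embedded.

Since $\alpha\le2$, the norm $\|\sigma\|_{3,1}$ tends to $0$ with $\eta$. By Lemma~\ref{L:unknot}, $L$ is proper and totally real. The ratio of $r$ at a point of $L$ to $r$ at its base point tends to $1$ uniformly. Moreover
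\[
\ell=c_2\eta\varsigma r^{\alpha-1}
\]
is a scale for $L$, with a constant $\Lambda$ independent of $\gamma$. Indeed, for small $c_2$ a ball of radius $\ell$ centered on $L$ meets only one sheet. Subtracting $\sigma$ from the fiber coordinates and rescaling gives the charts. Note that $\ell/r\to0$ uniformly as $\eta\to0$. So Lemma~\ref{L:ext} yields the following.
\begin{quote}
$(*)$ If $\|\beta\|_{2,\alpha-1}\le C\delta\eta\varsigma$, then $\beta=d^cu|_L$ for a function $u$ with $|dd^cu|\le C\delta$ and $|u|\le C\delta\ell^2$, supported within distance $3\ell$ of the support of $\beta$.
\end{quote}

\noindent{\sc Step 2: the K\"ahler form.}
By \eqref{e:graph} and (c), $\omega_t|_L=\eta\,dW$. Applying $(*)$ to $\beta=\eta W$ proves (ii).

\medskip\noindent{\sc Step 3: an approximate barrier.}
On $L_0$ we have $|w_1|^2/\tau=(1-p_2)(1-p_3)>1/4$. Let $\chi$ be a smooth function of $|w_1|^2/\tau$ that vanishes near $0$ and equals $1$ above $1/8$. For $r\ge1$ put
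\[
\Phi_0=\Pi_0-c\log\tau+\chi\cdot\big(t\log(1+|\zeta_2|^2)-c\log(|w_1|^2/\tau)\big),
\]
and extend it smoothly to $\X$. The last term is homogeneous of degree zero. Hence $dd^c\Phi_0=\omega_t+O(r^{-2})$ and $\Phi_0/r^2\to\frac12$. Near $L$, for $r\geq1$, we have $\Phi_0=\Pi-c\log|w_1|^2$.

Near $L_0$ let $Z$ be the squared length of the covector $(I-c)d\phi+x\cdot dy$ in the metric of $L_0$. It agrees to second order with the squared distance to the Lagrangian $L_0$. So $d^cZ=0$ and $dd^cZ=\omega_t$ at points of $L_0$. By Cartan's formula, the linearization of $\sigma\mapsto\iota_\sigma^*d^cZ$ at $0$ is the identity. With Lemma~\ref{L:unknot} and $\alpha\le2$, this gives
\begin{equation}\label{e:Z}
\|\iota_\sigma^*d^cZ-\sigma\|_{2,\alpha-1}\le C\|\sigma\|_{3,\alpha-1}^2 .
\end{equation}

Fix a small $s_0>0$. Take a smooth concave nondecreasing function $F$ with $F(s)=s$ for $s\le s_0$ and $F$ constant for $s\ge2s_0$. The function $r^2F(Z/r^2)$ extends over $\X$ as a constant multiple of $r^2$. With $s=Z/r^2$, its $dd^c$ equals
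\[
F\,dd^cr^2+F'(dr^2\wedge d^cs+ds\wedge d^cr^2)+r^2F'dd^cs+r^2F''ds\wedge d^cs .
\]
Where $s\le2s_0$ we have $r|ds|\le C\sqrt{s_0}$ and $|r^2dd^cs-\omega_t|\le C\sqrt{s_0}$. Also $0\le F\le2s_0$, $0\le F'\le1$ and $F''\le0$. So for $r\geq1$ the displayed form is at most $(1+C\sqrt{s_0})\omega_t$. Put
\[
\Phi_1=\Phi_0-(1-\alpha/2)\,r^2F(Z/r^2).
\]
Since $0\le1-\alpha/2<1/2$, we can choose $s_0$ and then $R_0$ so that
\[
dd^c\Phi_1\ge\tfrac13\omega_t\quad\text{and}\quad \tfrac13r^2\le\Phi_1\le\tfrac23r^2\qquad\text{for }r\ge R_0,
\]
and $\Phi_1\le R_0^2$ for $r\le R_0$.

\medskip\noindent{\sc Step 4: the barrier.}
For small $\eta$ we have $L\subset\{Z<s_0r^2\}$. By \eqref{e:graph} and \eqref{e:Z}, for $r\ge R$
\[
d^c\Phi_1|_L=\frac\eta2\Big[d\big((\alpha H-\rho H')\re(\gamma e^{-i\psi})\big)+\alpha e-d(y\cdot e_y)\Big]+\beta_2 .
\]
Here $\|\beta_2\|_{2,\alpha-1}\le C\|\sigma\|^2_{3,\alpha-1}$, which is at most $\delta\eta\varsigma$ for small $\eta$. Since $\alpha H-\rho H'=O(r^{\alpha-2})$, the first term in the bracket has $\|\cdot\|_{2,\alpha-1}$ norm at most $C\|\gamma\|_{C^3}R^{-2}\le C\delta\varsigma$ on $\{r\ge R\}$. By (b), the other terms obey the same bound.

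Multiply $d^c\Phi_1|_L$ by a cutoff that is $0$ for $r\le R$ and $1$ for $r\ge2R$, and apply $(*)$ to get a function $u'$. If $\delta_0$ is small, $\Phi=\Phi_1-u'$ is a barrier outside $\{r\le3R\}$. It is at most $9R^2$ on that set and at least $r^2/4$ outside it. Lemma~\ref{L:conf} gives (iii).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Fix an oriented link type, numbers $t,c,\delta>0$, and a compact set $B\subset\X$. There are a link $K$ of this type, a compact set $D\supset B$, and an isotopy $L^s$, $0\le s\le1$, of proper embeddings of $K\times\R^2$ in $\X$, such that:
\begin{enumerate}
\item[\rm(i)] Each $L^s$ is Lagrangian for a complete K\"ahler form $\omega^s$ in the class $[\omega_t]$. This form equals the Ricci-flat form $\omega_t$ near $D$, and $|\omega^s-\omega_t|\le\delta$ everywhere.
\item[\rm(ii)] $L^0$ is special Lagrangian for $\omega^0$.
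\item[\rm(iii)] $L^1$ is the conifold transition $\CT_t(N^*_{K,c})$, and $\omega^1=\omega_t$.
\item[\rm(iv)] Every nonconstant curve ending on any $L^s$ lies in $D$. For all $g,h,s$ and $A\ne0$, the space $\Mbar_{g,h}(\X,L^s\mid A)$ is compact of virtual dimension zero.
\end{enumerate}
For the torus links $T(n,k)$ with $|k|<n$, in particular for all torus knots, we can take $\omega^s=\omega_t$ for every $s$. Then $L^0$ is a special Lagrangian in the Ricci-flat resolved conifold.
\end{theorem}

\begin{proof}
We may assume $\delta<1$. Let $H=H_0$ for a general link and $H=H_{k/n}$ for $T(n,k)$, and let $\alpha$ be its order. Let $\delta_0,R_0,C$ be the constants of Proposition~\ref{P:main} for the family $H^{1-s}H_*^s$. Choose $\delta'>0$ with $2\delta'\le\min(\delta_0,\delta/C)$.

For a general link take $\gamma=\gamma_a$ from Lemma~\ref{L:slow} and $R=a$. For large $a$, Lemma~\ref{L:div} gives a $(\delta',R)$-small form $e_0$ such that $V=dh_H+e_0$ is divergence-free. Since $\|\gamma_a\|_{C^3}$ is bounded and $\varsigma R^2\to\infty$, we may also assume
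\begin{equation}\label{e:R}
R\ge R_0,\qquad \|\gamma\|_{C^3}\le\delta'\varsigma R^2,\qquad B\subset D:=\{r\le6R\}.
\end{equation}
For $T(n,k)$ take the braid with strands $\gamma=e^{i(k\phi+2\pi j)/n}$, $j\in\Z/n$. Then $h_H$ is harmonic by Lemma~\ref{L:modes}. We put $e_0=0$ and $V=dh_H$, and choose any $R$ satisfying \eqref{e:R}.

Now let $\eta$ be small. By Lemma~\ref{L:ift}, $\im\Omega$ vanishes on the graph of $\eta(dh_H+e)$, where $e=e_0+\eta^{-1}df_\eta$. The added term is exact and its norm tends to $0$ with $\eta$, so $e$ is $(2\delta',R)$-small. For the same reason the form $e_*$ of Lemma~\ref{L:conormal} is $(2\delta',R)$-small for the order $2$. Let $K=K_\eta$. Define $L^s$ by running in turn through the graphs of
\[
\eta\big(dh_H+(1-s)e\big),\qquad \eta\,dh_{H^{1-s}H_*^s},\qquad \eta\big(dh_{H_*}+se_*\big),
\]
each for $0\le s\le1$, and reparametrizing.

Proposition~\ref{P:main} applies to all these graphs with one value of $\eta$. It gives (i) and the first claim in (iv). Statement (ii) holds by the choice of $f_\eta$, and (iii) by Lemma~\ref{L:conormal}. Compactness follows as in Lemma~\ref{L:conf}. The Maslov class of $L^0$ vanishes because $\Omega$ is real on it, and this class is constant along the isotopy. For $T(n,k)$ all the forms along the path are exact, so $\omega^s=\omega_t$.
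\end{proof}

\section*{Conclusions}

Every link has a special Lagrangian brane in the resolved conifold, and the metric is Ricci-flat wherever a holomorphic curve can go. Inside $D$ the isotopy of Theorem~\ref{T:main} is an exact Lagrangian isotopy for $\omega_t$, and no curve escapes from $D$ along it. This is the control needed to compare curve counts on $L^0$ with those on the conifold transition of the conormal. We have not defined or computed such counts here. Their relation to the HOMFLYPT polynomial is the subject of \cite{ES}.

It remains open whether the metric can be kept Ricci-flat on all of $\X$ for every link. By Remark~\ref{R:cone}, such a brane cannot be asymptotic to the conormal cone of a nontrivial knot. In our construction the obstacle is that the rate $\alpha_\nu$ depends on $|\nu|$. A torus knot needs only one frequency. In a general braid the fastest modes eventually dominate and may force the sheets to cross, and our change of metric is what prevents this.

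\end{document}
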